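\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.05in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\reg}{\textup{reg}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\map}{\dashrightarrow}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the singular decomposition theorem]{A short proof of the decomposition theorem for singular spaces with trivial canonical class}
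\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Beauville--Bogomolov decomposition for projective klt varieties with numerically trivial canonical class, a theorem due to Druel in dimension at most five and completed by H\"oring and Peternell in general. The proof works in every dimension. It argues directly with the singular Ricci-flat metric, and uses no stability theory, no minimal model program and no reduction modulo $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Up to a finite \'etale cover, a compact K\"ahler manifold with vanishing first Chern class is a product of a torus, of Calabi--Yau manifolds and of irreducible symplectic manifolds \cite{Bea83}. Minimal models are usually singular, so birational classification calls for the same statement on mildly singular varieties. Greb, Kebekus and Peternell \cite{GKP16a} decomposed the tangent sheaf of such varieties and proposed singular analogues of the irreducible factors. Druel \cite[Theorem 1.2]{Dru18} then decomposed the variety itself in dimension at most five. H\"oring and Peternell \cite{HP19}, building on \cite{Dru18} and \cite{GGK19}, removed the bound on the dimension.

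The purpose of this paper is to give a simpler proof of that theorem.

\begin{thm}\label{thm:main}
Let $X$ be a complex projective klt variety with $K_X\equiv 0$. There is a finite cover
$$A\times\prod_{i\in I}Y_i\times\prod_{j\in J}Z_j\longrightarrow X,$$
\'etale in codimension one, in which $A$ is an abelian variety and the $Y_i$ and $Z_j$ are projective varieties with canonical singularities and trivial canonical class having the following properties.
\begin{enumerate}
\item If $\wt Y_i\to Y_i$ is a finite cover, \'etale in codimension one, then $H^0\big(\wt Y_i,\Omega^{[q]}_{\wt Y_i}\big)=0$ for $0<q<\dim Y_i$.
\item The variety $Z_j$ carries a reflexive $2$-form $\sigma$, non-degenerate at every smooth point, whose pull-back to any finite cover $\wt Z_j\to Z_j$, \'etale in codimension one, generates the algebra of global reflexive forms on $\wt Z_j$.
\end{enumerate}
\end{thm}

The closest earlier work is Campana's simplification \cite{Cam21}; see also the notes \cite{Gue25}. Following \cite{Gue16,GGK19}, Campana starts from the Ricci-flat metric of Eyssidieux, Guedj and Zeriahi \cite{EGZ09}. He splits off the non-flat holonomy factors first and treats the flat factor last, which avoids the arithmetic part of \cite{Dru18}. His argument quotes four substantial theorems.
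\begin{enumerate}
\item[(a)] The Bochner principle and the stability statements of \cite{GGK19}, proved by estimating error terms along smooth approximations of the metric.
\item[(b)] The non-pseudoeffectivity theorem of \cite{HP19} or \cite{CCP19}. It rests on the stability of symmetric powers, and on either restricted base loci or positivity of direct images.
\item[(c)] The splitting theorem \cite[Proposition 4.10]{Dru18}. It uses terminalizations, flops, the extension theorem for reflexive forms and positivity of relative canonical divisors.
\item[(d)] The characterization of torus quotients \cite[Corollary 1.16]{GKP16b}. It uses maximally quasi-\'etale covers, hence the minimal model program, and the klt case of the Lipman--Zariski conjecture.
\end{enumerate}

We keep Campana's order of steps, but use none of these theorems and none of the tools just listed. Each of the four is replaced by a direct argument of about a page. The arguments need only two properties of the metric: it has bounded potentials, and it degenerates at most polynomially along a set of codimension at least two. We call such Ricci-flat metrics \emph{admissible} (Definition \ref{defn:admissible}). The flat and the non-flat factors are handled by the following two statements.

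\begin{thm}\label{thm:flat}
A normal projective variety with a flat admissible metric has a finite cover, \'etale in codimension one, which is an abelian variety.
\end{thm}

\begin{thm}\label{thm:algebraic}
Let $X$ be a normal projective variety with an admissible metric defined on $X^\circ\subset X$, and let $\sE\subset T_{X^\circ}$ be a parallel subbundle of rank at least two. Suppose that the restricted holonomy group acts transitively on the lines in a fiber of $\sE$. Then $\sE$ is induced by a rational map.
\end{thm}

For Theorem \ref{thm:flat}, compactness of quasi-plurisubharmonic functions spreads the Cauchy estimates from one ball to all of $X$, so that the inverse of a flat chart extends to $\C^n$. For Theorem \ref{thm:algebraic}, transcendental leaves would produce a non-zero closed positive current on the bundle of lines of $\sE$ that is annihilated by all horizontal vector fields. This is impossible, because the brackets of these fields span the tangent bundle. Bounded potentials then turn the rational map into a fiber bundle, and a Segre embedding turns the fiber bundle into a product.

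Apart from standard complex and algebraic geometry, the proof quotes the existence theorem of \cite{EGZ09}, the classical theorems of Berger--Simons and Bieberbach, and the fact that $K_X$ is torsion \cite{Nak04}. All of these also enter the proof in \cite{Cam21}. The recent metric theory of Calabi--Yau spaces \cite{GSS26,FGSW26} is not needed, and we prove nothing about fundamental groups.

\medskip

Section 2 collects the quoted results. Section 3 proves an integration formula and deduces the Bochner principle. Sections 4 and 5 show that a non-flat factor with algebraic leaves splits off. Theorem \ref{thm:flat} is proved in Section 6, Theorem \ref{thm:algebraic} in Sections 7 and 8, and Theorem \ref{thm:main} in Section 9.

\section{Notation and basic facts}

\begin{say}[Conventions]
Varieties are complex and irreducible. A \emph{quasi-\'etale cover} is a finite surjective morphism of normal varieties that is \'etale in codimension one. By purity, it is \'etale over the smooth locus. A Zariski open set is \emph{big} if its complement has codimension at least two.

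Let $X$ be normal and projective, and let $X^\circ\subset X_\reg$ be big in $X$. A connected finite \'etale cover of $X^\circ$ extends to a quasi-\'etale cover of $X$. A holomorphic tensor on $X^\circ$ with values in a line bundle on $X$ extends to a section of the corresponding reflexive sheaf on $X$, and is therefore algebraic. We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$. The letter $C$ denotes a positive constant that may change from line to line.
\end{say}

\begin{say}[Plurisubharmonic functions]\label{say:psh}
Let $X$ be a normal projective variety, and let $\omega_0$ be the pull-back of the Fubini--Study form under a morphism $X\to\PP^N$. We use three standard facts.
\begin{enumerate}
\item An $\omega_0$-psh function on a big open set extends to an $\omega_0$-psh function on $X$ \cite[Satz 4]{GR56}.
\item If $B\subset X_\reg$ is a coordinate ball, there is a constant $C$ such that $\sup_Xu\le\sup_Bu+C$ for all $\omega_0$-psh functions $u$. This follows from the $L^1$-compactness of the set of such functions with $\sup u=0$ on a resolution of $X$ \cite{GZ05}.
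\item If $X$ is smooth and $\phi$ is bounded and $\omega_0$-psh, then $(\omega_0+dd^c\phi)^k$ is a closed positive current, cohomologous to $\omega_0^k$, with no mass on proper analytic subsets \cite{BT82}.
\end{enumerate}
\end{say}

\begin{say}[Admissible metrics]\label{say:setup}
Let $X$ be a normal projective variety of dimension $n\ge1$, let $X^\circ\subset X_\reg$ be big in $X$, and let $\iota\colon X\to\PP^N$ be a finite morphism that is unramified on $X^\circ$. Let $L=\iota^*\sO(1)$, with its Fubini--Study metric $h_0$ of curvature $\omega_0$. Choose finitely many sections $f_i$ of a power of $L$ with common zero set $X\setminus X^\circ$, scaled so that
$$\rho:=-\log\sum_i|f_i|^2_{h_0}\ge 1.$$
The function $\rho$ is a smooth exhaustion of $X^\circ$.
\end{say}

\begin{defn}\label{defn:admissible}
An \emph{admissible metric} on $X$ consists of data as in \ref{say:setup} and a Ricci-flat K\"ahler metric $\omega$ on $X^\circ$ such that
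\begin{enumerate}
\item $\omega=\omega_0+dd^c\phi$ for a bounded $\omega_0$-psh function $\phi$ on $X$, and
\item $\omega\ge e^{-C\rho}\omega_0$ for some constant $C$.
\end{enumerate}
\end{defn}

We keep this notation whenever an admissible metric is given, and set $h=h_0e^{-\phi}$. By \ref{say:psh}(3) on a resolution, $\int_{X^\circ}\omega^n$ is finite. An admissible metric pulls back to an admissible metric on any quasi-\'etale cover. It restricts to an admissible metric on a normal subvariety $F$, provided that $F\cap X^\circ$ is smooth, big in $F$, and Ricci-flat for the induced metric.

\begin{thm}[{\cite[Theorem 7.5]{EGZ09}}]\label{thm:EGZ}
A projective variety $X\subset\PP^N$ with canonical singularities and $K_X\sim0$ has an admissible metric with $X^\circ=X_\reg$.
\end{thm}

\begin{rem}
Condition (2) is usually left out of this statement. It is a by-product of the Laplacian estimate of Aubin, Yau and Tsuji that gives smoothness on $X_\reg$, as we now recall.

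Choose a resolution $\wh X\to X$, isomorphic over $X_\reg$, and $\psi=\delta\log|s_D|^2\le0$, with $\delta>0$ and $D$ effective and exceptional, such that $\wh\omega=\omega_0+dd^c\psi$ extends to a K\"ahler form on $\wh X$. Then $\omega^n=G\,\wh\omega^n$, where $G$ is the squared norm of a holomorphic $n$-form on $\wh X$ without zeros on $X_\reg$. On $X_\reg$, the metric $\omega$ is the limit of the K\"ahler forms $\omega_\varepsilon=\omega_0+\varepsilon\wh\omega+dd^c\phi_\varepsilon$ solving $\omega_\varepsilon^n=c_\varepsilon(G+\varepsilon)\wh\omega^n$, and the $\phi_\varepsilon$ are uniformly bounded (see \cite{EGZ09} and the exposition \cite{DL25}). As $dd^c\log(G+\varepsilon)\ge-C\wh\omega$, the Aubin--Yau inequality gives a constant $b>0$, independent of $\varepsilon$, such that
$$\tr_{\omega_\varepsilon}dd^c\big(\log\tr_{\wh\omega}\omega_\varepsilon+b(\psi-\phi_\varepsilon)\big)\ge\tr_{\omega_\varepsilon}\wh\omega-bn .$$
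At a maximum point of the function in parentheses, $\tr_{\omega_\varepsilon}\wh\omega\le bn$, and so $\tr_{\wh\omega}\omega_\varepsilon\le C$ by the equation. Hence $\omega\le Ce^{-b\psi}\wh\omega$ on $X_\reg$. The equation $\omega^n=G\,\wh\omega^n$ now gives $\omega\ge C^{-1}Ge^{(n-1)b\psi}\wh\omega\ge e^{-C'\rho}\omega_0$.

The stronger bound $\omega\ge C^{-1}\omega_0$ is also known \cite[Theorem 1.1]{CCH25}, but we do not need it.
\end{rem}

The next two lemmas hold for any admissible metric.

\begin{lemma}\label{lemma:growth}
If $s$ is a holomorphic section of $(\Omega^1_{X^\circ})^{\otimes m}\otimes L^{j}$ on $X^\circ$, then $|s|^2_{\omega,h}\le e^{C\rho}$ for some $C$.
\end{lemma}

\begin{proof}
The map $\iota^*(\Omega^1_{\PP^N})^{\otimes m}\to\big((\Omega^1_X)^{\otimes m}\big)^{**}$ is surjective over $X^\circ$. So for large $k$ the tensors $f_i^ks$ lift to the source, suitably twisted, locally on $X$. They are therefore bounded with respect to $\omega_0$ and $h_0$. Now apply Definition \ref{defn:admissible}.
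\end{proof}

\begin{lemma}\label{lemma:fibers}
Let $Z$ be a connected complex manifold, let $\mu\colon Z\to X$ be a holomorphic map whose image meets $X^\circ$, and let $\eta$ be a smooth closed semipositive $(1,1)$-form on $Z$. If $\mu^*\omega\ge\eta$ on $\mu^{-1}(X^\circ)$, then $\eta$ vanishes on every holomorphic disc contained in a fiber of $\mu$.
\end{lemma}

\begin{proof}
Locally on $X$ and on $Z$, write $\omega=dd^cw$ with $w$ bounded and psh, and $\eta=dd^cv$ with $v$ smooth. The positive current $dd^c(w\circ\mu)$ dominates the smooth form $\eta$ outside a proper analytic subset, hence everywhere. Thus $w\circ\mu-v$ is psh. On a disc contained in a fiber, $w\circ\mu$ is a finite constant, so $-v$ is subharmonic. This means that $\eta\le0$ on the disc.
\end{proof}

\begin{say}[Holonomy]\label{say:holonomy}
Let $(M,\omega)$ be a connected Ricci-flat K\"ahler manifold, and let $H$ be its restricted holonomy group at $x\in M$. None of the following facts requires completeness.
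\begin{enumerate}
\item There are decompositions $T_xM=V_0\oplus V_1\oplus\dots\oplus V_k$ and $H=H_1\times\dots\times H_k$, where $H_i$ acts only on $V_i$, and does so as $\SU(r_i)$ or $\Sp(r_i/2)$ with $r_i=\dim V_i\ge2$. This is the theorem of Berger and Simons, combined with the local de Rham decomposition; see \cite[IV.5]{KN63} and \cite[Chapter 10]{Bes87}. The metric is flat if $k=0$. Otherwise the full holonomy group permutes $V_1,\dots,V_k$, so $V_1$ extends to a parallel subbundle on a finite \'etale cover of $M$.
\item A parallel complex subbundle $\sE\subset T_M$ and its orthogonal complement $\sG$ are holomorphic foliations. They are locally tangent to the factors of a K\"ahler product. In particular $\omega=\omega_\sE+\omega_\sG$, where $\omega_\sE$ and $\omega_\sG$ are closed semipositive forms with kernels $\sG$ and $\sE$ respectively.
\item The metric is real analytic, so the restricted, local and infinitesimal holonomy groups coincide \cite[II.10]{KN63}. This has two consequences. A leaf of $\sE$ is Ricci-flat and has the same restricted holonomy as the bundle $\sE$. On the unitary frame bundle of $\sE$, the horizontal lifts of vector fields and their iterated brackets span, at every point, the sum of the horizontal space and the holonomy algebra.
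\item The group $\SU(r)$ fixes no non-zero vector of $\Lambda^q(\C^r)^*$ for $0<q<r$. The invariants of $\Sp(r/2)$ in $\Lambda^\bullet(\C^r)^*$ are the polynomials in the symplectic form. See \cite{Bea83}.
\end{enumerate}
\end{say}

\section{Integration by parts and the Bochner principle}

Let $X$ carry an admissible metric. Define $\Delta$ by $dd^cu\wedge\omega^{n-1}=(\Delta u)\,\omega^n$. In this section, integrals and $L^2$ norms are taken over $X^\circ$ with respect to $\omega^n$. We scale the inner product on $1$-forms so that $\int v\,\Delta u=-\int\langle du,dv\rangle$ whenever $v$ has compact support.

The following proposition is the only place where we integrate near the singularities. Cut-off functions are a common tool for singular K\"ahler metrics (see for instance \cite{Son14}). What matters here is the rate of decay in \eqref{eq:cutoff}. It comes from the vanishing of the same intersection number that controls the error terms in \cite{Gue16}.

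\begin{prop}\label{prop:stokes}
Let $u$ be a smooth function on $X^\circ$ with $u\le C\rho$. If $u$ and $\Delta u$ are bounded below, then $\Delta u$ is integrable and $\int\Delta u=0$.
\end{prop}

\begin{proof}
\emph{Step 1. The function $\Delta\rho$ is integrable, with integral zero.}
Let $\pi\colon\wh X\to X$ be a resolution, isomorphic over $X^\circ$, on which the $f_i$ generate the ideal of a divisor $D$. Then $\rho=-\log|s_D|^2$ for a smooth metric on $\sO_{\wh X}(D)$. So $dd^c\rho$ extends from $X^\circ$ to a smooth form on $\wh X$ representing $c_1(D)$. By \ref{say:psh}(3), $\Delta\rho$ is integrable and
$$\int\Delta\rho=D\cdot(\pi^*L)^{n-1}.$$
This number is zero because $\dim\pi(D)\le n-2$.

\medskip
\noindent\emph{Step 2. Cut-off functions.}
Let $\chi\colon\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set $\chi_t=\chi(\rho/t)$ and $k(s)=\int_s^\infty\chi'(\tau)^2d\tau$. Both $\chi_t$ and $k(\rho/t)$ have compact support. Integration by parts and dominated convergence give
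\begin{equation}\label{eq:cutoff}
t\,\|d\chi_t\|^2=\int k(\rho/t)\,\Delta\rho\ \longrightarrow\ k(0)\int\Delta\rho=0\qquad(t\to\infty).
\end{equation}

\noindent\emph{Step 3. End of proof.}
We may assume that $u\ge0$ and $\Delta u\ge-a$, with $a\ge0$. Then
$$\|\chi_tdu\|^2=-\int\chi_t^2u\,\Delta u-2\int\langle\chi_tdu,u\,d\chi_t\rangle
\le a\int\chi_t^2u+\tfrac12\|\chi_tdu\|^2+2\|u\,d\chi_t\|^2 .$$
The volume is finite, and $u\le2Ct$ on the support of $\chi_t$. Together with \eqref{eq:cutoff}, this gives $\|\chi_tdu\|^2=O(t)$. Using \eqref{eq:cutoff} again,
$$\Big|\int\chi_t^2\,\Delta u\Big|\le2\,\|d\chi_t\|\,\|\chi_tdu\|=o(t^{-1/2})\,O(t^{1/2})\longrightarrow0 .$$
Fatou's lemma applied to $\chi_t^2(\Delta u+a)$ shows that $\Delta u$ is integrable. Dominated convergence then shows that its integral is zero.
\end{proof}

We recover the Bochner principle for forms (compare \cite[Theorem 8.2]{GGK19} and \cite[Theorem A]{CGGN22}).

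\begin{cor}\label{cor:bochner}
Every holomorphic $q$-form $s$ on $X^\circ$ is parallel. In particular, $s$ is determined by its value at one point, and this value is fixed by the holonomy group.
\end{cor}

\begin{proof}
Since $\omega$ is Ricci-flat, Bochner's formula reads $\Delta|s|^2=c\,|\nabla s|^2$, where $c>0$ is a normalizing constant. Set $u=\log(1+|s|^2)$. The Cauchy--Schwarz inequality gives $\Delta u\ge c\,|\nabla s|^2/(1+|s|^2)^2$, and Lemma \ref{lemma:growth} gives $0\le u\le C\rho$. By Proposition \ref{prop:stokes}, $\nabla s=0$.
\end{proof}

\section{Parallel foliations}

We say that a subbundle $\sE\subset T_{X^\circ}$ is \emph{induced by a rational map} if there is a dominant rational map $p$ from $X$ to a variety such that $\sE=\ker dp$ on a dense Zariski open set.

The next proposition plays the role of \cite[Proposition 3.13]{Dru18}. Thanks to Lemma \ref{lemma:fibers}, it holds on $X$ itself, with no need for a terminal model. Bounded potentials are put to a related use in \cite[Section 7]{BGL22}.

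\begin{prop}\label{prop:bundle}
Let $X$ carry an admissible metric. Let $\sE\subset T_{X^\circ}$ be a parallel subbundle induced by a rational map, and let $\sG=\sE^\perp$. There exist a dense Zariski open set $U\subset X$, a normal projective variety $F$, and a projective morphism $p\colon U\to Y$ onto a smooth quasi-projective variety, with the following properties.
\begin{enumerate}
\item The map $U\cap X^\circ\to Y$ is a surjective submersion with relative tangent bundle $\sE$.
\item Every point of $Y$ has a Euclidean neighborhood $B$ over which $p$ is isomorphic to $F\times B\to B$, in such a way that $\sG$ corresponds to $T_B$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1. The rational map is almost proper.}
Let $X\map\overline Y$ induce $\sE$, with $\overline Y$ projective. Let $Z_0\subset X\times\overline Y$ be the closure of its graph, and let $Z$ be a resolution of $Z_0$, with projections $\mu\colon Z\to X$ and $p\colon Z\to\overline Y$. After a Stein factorization, we may assume that $p$ has connected fibers. Let $Z^\circ\subset\mu^{-1}(X^\circ)$ be a dense Zariski open set on which $\mu$ is an open immersion and $\ker dp=\sE$. Choose a smooth dense open set $Y\subset p(Z^\circ)$ over which $p$ is smooth, and restrict $Z$, $Z^\circ$ and $Z_0$ to $Y$.

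On $Z^\circ$, the form $\omega_\sG$ is closed with kernel $\ker dp$, and the fibers of $Z^\circ\to Y$ are connected. Hence $\omega_\sG=p^*\omega_Y$ for a K\"ahler form $\omega_Y$ on $Y$. Thus $\mu^*\omega\ge p^*\omega_Y$ on $Z^\circ$, and on $\mu^{-1}(X^\circ)$ by continuity. By Lemma \ref{lemma:fibers}, $p$ is constant on each irreducible component of each fiber of $\mu$. In other words, the birational morphism $Z_0\to X$ is quasi-finite. By Zariski's main theorem it is an open immersion. Let $U$ be its image. Then $U\to Y$ is projective with irreducible fibers, and (1) holds after shrinking $Y$, by generic smoothness.

\medskip
\noindent\emph{Step 2. Local triviality.}
The coordinate vector fields on a ball $B\subset Y$ lift uniquely to holomorphic sections of $\sG$ over $p^{-1}(B)\cap X^\circ$. The lifts commute, since their brackets lie in $\sG\cap\sE=0$. They extend to $p^{-1}(B)$, since $X$ is normal and $X^\circ$ is big. Holomorphic vector fields on a complex space have local flows \cite{Kau65}. As $p$ is proper, these flows give the trivialization (2) over a smaller ball. The fiber $F$ is normal because $F\times B$ is.
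\end{proof}

\section{From algebraic leaves to a product}

The result of this section replaces \cite[Proposition 4.10]{Dru18}. Step 2 of its proof follows \cite{Cam21}. In Step 3, the metric on $L$ takes the place of the birational arguments of \cite{Dru18}.

\begin{prop}\label{prop:product}
In the setting of Proposition \ref{prop:bundle}, suppose that $K_X\sim0$ and that the restricted holonomy group $H$ of $\sE$ is $\SU(r)$ or $\Sp(r/2)$, where $r\ge2$ is the rank of $\sE$. Then $F$ has an admissible metric with restricted holonomy group $H$, and there is a quasi-\'etale cover $F\times X_1\to X$ for some normal projective variety $X_1$.
\end{prop}

\begin{proof}
\emph{Step 1. The fiber.}
View $F$ as a general fiber of $p$. Then $F^\circ=F\cap X^\circ$ is big in $F$, is a leaf of $\sE$, and has trivial canonical bundle. By \ref{say:holonomy}(3), the restriction of $\omega$ is an admissible metric on $F$ with restricted holonomy group $H$. By Corollary \ref{cor:bochner} and \ref{say:holonomy}(4), $F^\circ$ has no non-zero holomorphic form of degree $1$ or $r-1$. Since $T_{F^\circ}\cong\Omega^{r-1}_{F^\circ}$, we get $H^0(F,T_F)=0$, so $\Aut(F)$ is discrete. A resolution $\wh F$ has no holomorphic $1$-forms, so $H^1(F,\sO_F)\subset H^1(\wh F,\sO_{\wh F})=0$.

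\medskip
\noindent\emph{Step 2. The cover.}
Consider the scheme $\operatorname{Isom}_Y(F\times Y,U)$. By Proposition \ref{prop:bundle}(2), it is a principal covering space of $Y$ with group $\Aut(F)$. It is open in a relative Hilbert scheme, so any connected component $Y'$ is of finite type. Thus $Y'\to Y$ is finite, \'etale and Galois, with group a subgroup $\Gamma\subset\Aut(F)$. Moreover $U\times_YY'\cong F\times Y'$, with $\Gamma$ acting diagonally. The local trivializations of Proposition \ref{prop:bundle}(2) differ from this one by constant automorphisms of $F$. So $\sE$ and $\sG$ pull back to $T_F$ and $T_{Y'}$.

Let $X'$ be the normalization of $X$ in the function field of $F\times Y'$. It contains $F\times Y'$ as an open set, and $X=X'/\Gamma$.

\medskip
\noindent\emph{Step 3. The cover is a product.}
Let $(L',h')$ be a power of the pull-back of $(L,h)$ to $X'$, with $L'$ very ample. Since $H^1(F,\sO_F)=0$, we have $L'|_{F\times Y'}\cong L_F\boxtimes M$ for line bundles $L_F$ on $F$ and $M$ on $Y'$ \cite[Exercise III.12.6]{Har77}.

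Let $V\subset F\times Y'$ be the preimage of $X^\circ$. Its slices $V_y\subset F$, for $y\in Y'$, are dense and Zariski open. On $V$ the form $\omega_\sE$ is closed with kernel $T_{Y'}$, and the non-empty fibers of $V\to F$ are connected. So $\omega_\sE$ is pulled back from an open subset of $F$.

Fix $y_0\in Y'$, and let $h_F$ be the metric on $L_F$ obtained by restricting $h'$ to $F\times\{y_0\}$. For any $y$, the restriction of $h'$ to $F\times\{y\}$ has the same curvature as $h_F$ on $V_y\cap V_{y_0}$. The logarithm of the ratio of these two metrics is bounded and pluriharmonic there. It extends to $\wh F$, and so it is constant. Hence there is a metric $h_M$ on $M$ such that
$$h'=h_F\otimes h_M\quad\text{on}\quad V':=V\cap(V_{y_0}\times Y').$$

Let $(a_i)$ be a basis of $H^0(F,L_F)$. A section of $L'$ over $F\times Y'$ has the form $s=\sum a_i\otimes b_i$, with $b_i\in H^0(Y',M)$. Since $X'$ is normal and $\phi$ is bounded, $s$ extends to $X'$ if and only if $|s|_{h'}$ is bounded on $V'$. All norms on $H^0(F,L_F)$ are equivalent, so the supremum of $|s|_{h'}$ on the slice $V'_y$ is comparable to $\max_i|b_i(y)|_{h_M}$, uniformly in $y$. Therefore
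$$H^0(X',L')=H^0(F,L_F)\otimes W,$$
where $W$ is the space of bounded sections of $M$.

Consequently the embedding of $X'$ by $|L'|$ is given on $F\times Y'$ by the product of the embeddings defined by $|L_F|$ and $W$, followed by the Segre embedding. Taking closures gives $X'\cong F\times X_1$, where $X_1$ is the closure of the image of $Y'$. The variety $X_1$ is normal because $X'$ is.

\medskip
\noindent\emph{Step 4. The cover is quasi-\'etale.}
The projection $X'\to F$ is $\Gamma$-equivariant, because it is so on $F\times Y'$. An element $\gamma\ne1$ of $\Gamma$ acts non-trivially on $F$ and freely on $Y'$. Its fixed locus in $X'$ thus lies in $F^\gamma\times(X_1\setminus Y')$, which has codimension at least two. Hence $X'\to X'/\Gamma=X$ is quasi-\'etale.
\end{proof}

\section{The flat case}

We now prove Theorem \ref{thm:flat}. For klt varieties the statement is contained in \cite[Corollary 1.16]{GKP16b}. The proof below rests instead on an inequality of Bernstein--Walsh type. By a \emph{local isometry} we mean a holomorphic map from an open subset of $\C^n$ to $X^\circ$ that pulls $\omega$ back to the Euclidean form. Since $\omega$ is flat, every point of $X^\circ$ lies in the image of one.

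\begin{proof}[Proof of Theorem \ref{thm:flat}]
\emph{Step 1. There is $\varepsilon>0$ such that every germ of local isometry at a point $z\in\C^n$ extends to a holomorphic map $B(z,\varepsilon)\to X$.}

In this step, norms are taken with respect to $\omega$ and $h_0$. Let $s_0,\dots,s_m$ be a basis of sections of a very ample power $L^e$. Fix a small ball $B$ whose closure lies in a flat chart on which no $s_i$ vanishes.

Let $t$ be a non-zero holomorphic section of $(\Omega^1_{X^\circ})^{\otimes k}\otimes L^j$, with $j\ge1$. In flat coordinates, $|t|^2$ is a sum of squared norms of holomorphic sections of $L^j$. So $\frac1j\log|t|^2$ is $\omega_0$-psh on $X^\circ$. By \ref{say:psh}(1) and (2),
\begin{equation}\label{eq:BW}
\sup_{X^\circ}|t|\le C^{j}\sup_B|t|,
\end{equation}
with $C$ independent of $t$, $j$ and $k$.

The flat connection $\nabla$ is holomorphic, so $t=s_i^{k+1}\nabla^k(s_l/s_i)$ is a holomorphic section of $(\Omega^1_{X^\circ})^{\otimes k}\otimes L^{e(k+1)}$. Cauchy's estimates give $|t|\le C^{k+1}k!$ on $B$. By \eqref{eq:BW}, the same bound holds on all of $X^\circ$ with a larger $C$. The function $\max_i|s_i|$ has a positive lower bound on $X$. Hence for every $x\in X^\circ$ there is an index $i$ with $s_i(x)\ne0$ and
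$$\big|\nabla^k(s_l/s_i)(x)\big|\le C^{k+1}k!\qquad\text{for all $k$ and $l$},$$
where $C$ does not depend on $x$. The Taylor series of the functions $s_l/s_i$, in flat coordinates centered at $x$, therefore converge on the ball of radius $\varepsilon=1/C$. They define a holomorphic map to $\PP^m$, whose image lies in $X$ by the identity theorem.

\medskip
\noindent\emph{Step 2. A germ of local isometry at $0$ extends to a holomorphic map $f\colon\C^n\to X$.}

Suppose that it extends to $f\colon B(0,R)\to X$. The set $f^{-1}(X^\circ)$ is the complement of a proper analytic subset, so it is dense and connected. By real analyticity, $f$ is a local isometry on it. Apply Step 1 at every point $z\in f^{-1}(X^\circ)$. The extension to $B(z,\varepsilon)$ agrees with $f$ on the convex set $B(z,\varepsilon)\cap B(0,R)$. If two of these balls meet, their intersection is convex and contains the midpoint of their centers, which lies in $B(0,R)$. So the extensions glue to a map on $B(0,R+\varepsilon)$. Iterating proves the claim.

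\medskip
\noindent\emph{Step 3. End of proof.}

Let $\Gamma$ be the group of all $\gamma\in\textup{U}(n)\ltimes\C^n$ with $f\circ\gamma=f$. It is discrete, because $f$ is injective near $0$. If $f(z)=f(z')\in X^\circ$, the germ of $f^{-1}\circ f$ sending $z$ to $z'$ is a holomorphic isometry, and so extends to an element of $\Gamma$. Thus the fibers of the local isometry $f^{-1}(X^\circ)\to X^\circ$ are $\Gamma$-orbits. Since $X^\circ$ has finite volume, $\Gamma$ has finite covolume. By Bieberbach's theorem, a discrete group of Euclidean motions of finite covolume contains a full lattice $\Lambda$ of translations \cite[\S7.5]{Rat06}.

So $f$ induces a holomorphic map $g\colon A=\C^n/\Lambda\to X$, which is \'etale over $X^\circ$. Lemma \ref{lemma:fibers}, applied to the Euclidean form on $A$, shows that $g$ has finite fibers. Hence $g$ is finite and surjective, and $g^{-1}(X^\circ)$ is big. Finally $g^*L$ is ample, so $A$ is an abelian variety.
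\end{proof}

\section{Symmetric differentials along a parallel foliation}

The following vanishing theorem says that $\sE^*$ is not pseudoeffective. Results of this kind were proved under stability assumptions by Nakayama \cite{Nak04} in rank two, by Druel \cite[Theorem 6.1]{Dru18} in rank at most three, and in \cite{HP19,CCP19} in any rank. As in \cite{CCP19}, we test currents on the projectivized bundle against $\omega^{n-1}$. We conclude with a Frobenius-type argument that is familiar from the theory of directed currents (compare \cite{Sib17}).

\begin{prop}\label{prop:vanishing}
Under the assumptions of Theorem \ref{thm:algebraic}, there is $c>0$ such that
$$H^0(X^\circ,S^m\sE^*\otimes L^j)=0\qquad\text{whenever $j\ge1$ and $m>cj$.}$$
\end{prop}

\begin{proof}
Let $r$ be the rank of $\sE$, and let $\pi\colon P\to X^\circ$ be the bundle of lines in $\sE$. We also write $\omega$ for $\pi^*\omega$. The connection splits $T_P$ into a vertical and a horizontal complex subbundle. Accordingly, the curvature form of $\sO_P(1)$ is $\theta=\beta+\kappa$, where $\beta$ is the Fubini--Study form on the vertical part and $\kappa$ is the horizontal form equal to $-\langle\Theta(\sE)v,v\rangle$ at the line spanned by a unit vector $v$ \cite[V.15]{Dem12}. The curvature $\Theta(\sE)$ is the restriction of that of $T_{X^\circ}$, so Ricci-flatness gives $\kappa\wedge\omega^{n-1}=0$. Therefore
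$$\Phi:=\theta^{r-1}\wedge\omega^{n-1}=\beta^{r-1}\wedge\omega^{n-1}
\qquad\text{and}\qquad
\Psi:=\theta^{r-2}\wedge\omega^{n}=\beta^{r-2}\wedge\omega^{n}$$
are positive forms of bidimension $(1,1)$, and $\theta\wedge\Phi=\beta^r\wedge\omega^{n-1}=0$.

\medskip
\noindent\emph{Step 1. The mass of a divisor.}
Let $s$ be a non-zero section of $S^m\sE^*\otimes L^j$. View it as a section of $\sO_P(m)\otimes\pi^*L^j$, with divisor $D$. With the metric $h$ on $L$, the Poincar\'e--Lelong formula reads $[D]=dd^c\log|s|^2+m\theta+j\omega$. We claim that
\begin{equation}\label{eq:mass}
\pi_*\big([D]\wedge\Psi\big)=m\,\omega^n
\qquad\text{and}\qquad
\int_P[D]\wedge\Phi\le j\int_{X^\circ}\omega^n .
\end{equation}
The equality holds because $D$ meets a general fiber of $\pi$ in a hypersurface of degree $m$.

For the inequality, let $\delta>0$ and $v_\delta=\log(|s|^2+\delta)$. Then
$$dd^cv_\delta\ge-\frac{|s|^2}{|s|^2+\delta}\,(m\theta+j\omega).$$
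Since $\theta\wedge\Phi=0$, the measure $\nu_\delta=(dd^cv_\delta+j\omega)\wedge\Phi$ is positive. Let $u_\delta=\pi_*(v_\delta\,\theta^{r-1})$ be the fiberwise average of $v_\delta$. As $\theta$ is closed, $\pi_*\nu_\delta=(\Delta u_\delta+j)\,\omega^n$. In particular $\Delta u_\delta\ge-j$. The bundle $S^m\sE^*$ is a direct summand of $(\Omega^1_{X^\circ})^{\otimes m}$, so Lemma \ref{lemma:growth} gives $\log\delta\le u_\delta\le C\rho$. By Proposition \ref{prop:stokes}, $\nu_\delta$ has total mass $j\int\omega^n$. As $\delta\to0$, the measures $\nu_\delta$ converge weakly to $([D]-m\theta)\wedge\Phi=[D]\wedge\Phi$. This proves \eqref{eq:mass}.

\medskip
\noindent\emph{Step 2. A limit current.}
Suppose that the proposition fails. Then there are divisors $D_k$ as above with $j_k/m_k\to0$. The form $\beta+\omega$ is a hermitian metric on $P$, and $(\beta+\omega)^{n+r-2}$ is a linear combination of $\Phi$ and $\Psi$ with constant coefficients. By \eqref{eq:mass}, the currents $[D_k]/m_k$ have bounded mass. A subsequence converges to a closed positive $(1,1)$-current $T$ on $P$. Since $\pi$ is proper, \eqref{eq:mass} gives
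$$\pi_*(T\wedge\Psi)=\omega^n\qquad\text{and}\qquad T\wedge\Phi=0 .$$
In particular, $T\ne0$.

\medskip
\noindent\emph{Step 3. End of proof.}
In a local unitary frame adapted to the splitting of $T_P$, the coefficients of $T$ form a semipositive hermitian matrix of measures. Up to a positive factor, $T\wedge\Phi$ is the trace of its horizontal block. This trace vanishes, so by the Cauchy--Schwarz inequality every coefficient with a horizontal index vanishes. Thus $i_\xi T=0$ for every smooth horizontal vector field $\xi$.

If $i_\xi T=i_\eta T=0$, then $\mathcal L_\xi T=d\,i_\xi T+i_\xi\,dT=0$, and hence
$$i_{[\xi,\eta]}T=\mathcal L_\xi\,i_\eta T-i_\eta\,\mathcal L_\xi T=0 .$$
So all iterated brackets of horizontal vector fields annihilate $T$. By \ref{say:holonomy}(3), the horizontal fields and these brackets span, at each point of $P$, the horizontal space and the tangent space to the orbit of the restricted holonomy group. By assumption this orbit is the whole fiber. Hence $T=0$, a contradiction.
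\end{proof}

\section{Algebraicity of leaves}

Theorem \ref{thm:algebraic} follows from Proposition \ref{prop:vanishing} by the counting argument of Bost \cite{Bos01}, Bogomolov--McQuillan \cite{BM16} and Campana--P\u{a}un \cite{CP19}. The criterion was put in the present form in \cite[Section 8]{Dru18}. We include the argument, which is short.

\begin{proof}[Proof of Theorem \ref{thm:algebraic}]
Let $r$ be the rank of $\sE$. In local coordinates $(z,w)\in\C^r\times\C^{n-r}$ in which the leaves are the level sets of $w$, consider the submanifold $\{w=w'\}$ of $X^\circ\times X^\circ$. These submanifolds glue to a germ $V$ of $(n+r)$-dimensional manifold along the diagonal. The conormal bundle of the diagonal in $V$ is $\sE^*$. The Zariski closure $W\subset X\times X$ of $V$ is irreducible, because $V$ is smooth and connected.

\medskip
\noindent\emph{Step 1. We have $\dim W=n+r$.}
Sections of $(L\boxtimes L)^j$ on $W$ restrict injectively to $V$. Filter them by their order of vanishing along the diagonal. Proposition \ref{prop:vanishing} gives
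$$h^0\big(W,(L\boxtimes L)^j\big)\le\sum_{0\le m\le2cj}h^0\big(X^\circ,S^m\sE^*\otimes L^{2j}\big).$$
Fix $a>0$ such that $T_X\otimes L^a$ is globally generated. Projecting to $\sE$, we find $r$ generically independent sections of $\sE\otimes L^a$. Evaluation on the monomials of degree $m$ in these sections embeds $S^m\sE^*$ into a direct sum of $\binom{m+r-1}{r-1}$ copies of $L^{am}$. So each term of the sum is at most
$$\binom{m+r-1}{r-1}\,h^0(X,L^{am+2j})=O(j^{n+r-1}),$$
and the sum is $O(j^{n+r})$. Since $L\boxtimes L$ is ample, $\dim W\le n+r$. The opposite inequality is clear.

\medskip
\noindent\emph{Step 2. The rational map.}
Over a dense open subset of $X^\circ$, the first projection $W\to X$ is flat, with fibers $W_x\subset X$ of dimension $r$. On that open set it defines a morphism $p\colon x\mapsto[W_x]$ to the Hilbert scheme of $X$.

The subbundle $\sE$ is algebraic, because the projection onto it is a holomorphic tensor on $X^\circ$. If $\xi$ is a local algebraic section of $\sE$, the vector field $(\xi,0)$ is tangent to $V$, and so preserves the ideal of $W$. Hence $W_x$ is locally constant along the leaves, that is, $\sE\subset\ker dp$. On the other hand $x\in W_x$ for all $x$. So the fiber of $p$ through $x$ lies in $W_x$ and has dimension at most $r$. It follows that $\sE=\ker dp$ at a general point.
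\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $\mathcal K$ be the class of projective varieties with canonical singularities and trivial canonical class. A quasi-\'etale cover of a klt variety is klt \cite[Proposition 5.20]{KM98}, and a klt variety with Cartier canonical divisor is canonical. So $\mathcal K$ is stable under quasi-\'etale covers. Using products of resolutions, one sees that a product of normal projective varieties lies in $\mathcal K$ if and only if each factor does.

We first identify the irreducible factors, as in \cite{Bea83} and \cite{GGK19}.

\begin{lemma}\label{lemma:factors}
Let $F\in\mathcal K$ have dimension $r\ge2$, and suppose that it carries an admissible metric with restricted holonomy group $H$. If $H=\SU(r)$, then $F$ has property \textup{(1)} of Theorem \ref{thm:main}. If $H=\Sp(r/2)$, then some quasi-\'etale cover of $F$ has property \textup{(2)}.
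\end{lemma}

\begin{proof}
On any quasi-\'etale cover of $F$, the pulled-back metric is admissible and has restricted holonomy group $H$. By Corollary \ref{cor:bochner}, evaluation at a point embeds the algebra of reflexive forms of the cover into $\big(\Lambda^\bullet(\C^r)^*\big)^H$. In view of \ref{say:holonomy}(4), this settles the case $H=\SU(r)$.

Suppose that $H=\Sp(r/2)$. The full holonomy group normalizes $H$, so it acts by a character on the line of $H$-invariant $2$-forms. The order of this character divides $r/2$, because the holomorphic volume form is parallel. Hence, on a cyclic quasi-\'etale cover $Z\to F$, the invariant symplectic form extends to a parallel, and therefore holomorphic, $2$-form $\sigma$ on a big open set. By the first paragraph and \ref{say:holonomy}(4), its pull-back generates the reflexive forms on every quasi-\'etale cover of $Z$. Finally, $\sigma^{r/2}$ is a non-zero section of the trivial canonical sheaf of $Z$, so $\sigma$ is non-degenerate on all of $Z_\reg$.
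\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A numerically trivial canonical divisor on a projective klt variety is torsion \cite[Corollary V.4.9]{Nak04}. After passing to the associated cyclic quasi-\'etale cover, we may therefore assume that $X\in\mathcal K$. We argue by induction on $\dim X$, the case of a point being trivial.

By Theorem \ref{thm:EGZ}, $X$ has an admissible metric. If the metric is flat, Theorem \ref{thm:flat} gives the result. Otherwise, by \ref{say:holonomy}(1), we may replace $X$ by a quasi-\'etale cover and assume that $T_{X^\circ}$ has a parallel subbundle $\sE$ of rank $r\ge2$ with restricted holonomy group $\SU(r)$ or $\Sp(r/2)$. Both groups act transitively on the lines of $\C^r$. By Theorem \ref{thm:algebraic}, $\sE$ is induced by a rational map. Proposition \ref{prop:product} then gives a quasi-\'etale cover $F\times X_1\to X$, and both factors lie in $\mathcal K$. Lemma \ref{lemma:factors} applies to $F$, and the induction hypothesis applies to $X_1$. The product of the resulting covers of $F$ and $X_1$ is the required cover of $X$.
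\end{proof}

\end{document}
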